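\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\V}{\mathcal{V}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On the equivalence of position-space and phase-space Lagrangian one-forms}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caudrelier and Harland related Lagrangian one-forms on position space and on phase space under assumptions of solvability, convexity or nondegeneracy. We replace these assumptions by necessary and sufficient conditions, valid globally and for one-forms of every order. A position-space one-form, however degenerate, is equivalent to a symplectic phase-space one-form exactly when its equations are of finite type. The momenta can be eliminated from a phase-space one-form exactly when, on solutions, they are smooth functions of finitely many derivatives of the positions. We also determine the image and the fibres of the Legendre transform. An integrable system with $m\geq2$ degrees of freedom and finitely many equilibria has a position-space one-form in suitable canonical coordinates if and only if, at each equilibrium, the common kernel of the Hessians of its Hamiltonians has dimension at most $m$. Finally, we give a phase-space formulation of every Lagrangian multiform for a field theory.
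\end{abstract}

\section{Introduction}

Lagrangian multiforms, introduced in \cite{LN}, encode a whole integrable hierarchy in one variational problem. A $d$-form on an $n$-dimensional multi-time is integrated over $d$-dimensional submanifolds, and a field is required to be critical for all of these actions and to make the form closed. The case $d=1$ describes mechanics \cite{Su,PS,CNSV,CDS}, while $d\geq2$ describes field theories \cite{SuV,SNC,CS,Ve,VV}. For $d=1$, Caudrelier and Harland \cite{CH} obtained both requirements from a single \emph{univariational principle} for the phase-space one-form $p\cdot\dd q-H_k\dd t^k$. Their principle has since been gauged and applied to Hitchin systems \cite{CHSV}.

The central result of \cite{CH} is that the position-space and phase-space descriptions are equivalent. It concerns first-order one-forms, and each direction has a hypothesis. To reach phase space, either the overdetermined equations $\partial L_k/\partial q_j=p\,\delta^j_k$ must be solvable for the velocities, or the one-form must be linear in the velocities with a nondegenerate two-form. The degenerate case, treated for a single time by Faddeev and Jackiw \cite{FJ}, is left open. To return to position space, some combination $\sum_k\alpha^kH_k$ must be convex in $p$. The earlier work of Suris \cite{Su} uses the same solvability condition, and its inverse construction assumes that one Hamiltonian has an invertible Hessian in $p$. Two broader assertions are made in \cite{CH}: that every one-form describing a finite-dimensional system has a phase-space formulation, and that every Liouville integrable system has a position-space one-form.

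In this article we find the exact conditions in both directions. We use the strong form of equivalence found in the inverse transform of \cite{CH}: a substitution turns one action into the other \emph{off shell}, and it matches the solutions bijectively. The first assertion turns out to be true. The second is false in general, but once canonical transformations and higher derivatives are allowed, it can fail only because of the equilibria. For $n\geq2$ times and $m$ positions, we prove the following.
\begin{enumerate}
\item A position-space one-form of any order is equivalent to a symplectic phase-space one-form if and only if it is of finite type (Theorem \ref{thm:forward}). No rank condition is needed. The Hamiltonians cannot always be chosen to commute away from the solutions, and the direct analogue of the Faddeev--Jackiw reduction is false.
\item A phase-space one-form on a cotangent bundle is equivalent to a position-space one-form on the base, through a substitution of order $r$, if and only if the momenta of solutions are a smooth function of the $r$-jet of their positions (Theorem \ref{thm:inverse}).
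\item Hamiltonians $H_k$ are the Legendre transform of a first-order one-form if and only if $(q,p)\mapsto(q,\partial_pH_1,\dots,\partial_pH_n)$ is a closed embedding. That one-form is unique up to double zeros (Theorem \ref{thm:legendre}).
\item Whether commuting Hamiltonians have a position-space one-form in some canonical coordinates is decided at their equilibria. If these are finite in number, the condition is that the Hessians have a common kernel of dimension at most $m$ at each of them (Theorem \ref{thm:canonical}).
\item For $2\leq d<n$, every Lagrangian $d$-form is obtained by substitution from a phase-space $d$-form whose univariational principle gives the same field equations (Theorem \ref{thm:fields}). This addresses a question in the concluding section of \cite{CH}.
\end{enumerate}

Several tools come from elsewhere. The description of critical fields in Lemma \ref{lem:critical} is essentially that of \cite{SuV,SNC,Ve}. The form \eqref{extended} follows the mixed formalism of Skinner and Rusk \cite{SR} and the extended action of \cite{CH}. Theorem \ref{thm:legendre} uses Gromov's convex integration \cite{Gr,EM}. The genericity argument in Theorem \ref{thm:canonical} adapts to canonical transformations the observability theorems of Takens, Aeyels, and Gauthier and Kupka \cite{Ta,Ae,GK}.

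Section \ref{sec:problems} sets up the variational problems and defines equivalence. Section \ref{sec:equivalence} proves the first three results and then turns to examples and to degenerate one-forms. Canonical transformations are the subject of Section \ref{sec:canonical}, and field theories that of Section \ref{sec:fields}. Section \ref{sec:conclusion} lists what remains open.

\section{The variational problems}\label{sec:problems}

\subsection{Position-space forms of any order}

Throughout, $n\geq2$, the position space $Q$ is an open subset of $\RR^m$, and maps are smooth unless stated otherwise. A \emph{field} is a map $q$ from an open subset of $\RR^n$ to $Q$. We write $q_k=\partial_kq=\partial q/\partial t^k$, and $q_I=\partial^Iq$ for a multi-index $I$. The multi-index $I\pm k$ is obtained by raising or lowering the $k$th entry of $I$. The jet space $J^r$ has coordinates $(q_I)_{|I|\leq r}$, and a field defines a map $j^rq$ into it. The index of $\dd t^k$ is summed when repeated, and a dot denotes the scalar product on $\RR^m$.

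Let $1\leq d<n$. A Lagrangian $d$-form $L$ of order $r\geq1$ is a $d$-form in the $\dd t^k$ whose coefficients are functions on $J^r$. We write $L[q]$ for its value on a field, and $L'_q(\eta)=\sum_I\eta_I\cdot\partial L/\partial q_I$ for its first variation. The field $q$ is \emph{critical} if the operator $L'_q$ has property (i) below. It is a \emph{solution} if, in addition, the closure relation $\dd L[q]=0$ holds.

\begin{lemma}\label{lem:critical}
Let $\mathcal D$ be a linear differential operator of order at most $r$ from $\RR^m$-valued functions to $d$-forms. The following are equivalent.
\begin{enumerate}
\item[(i)] $\int_\Gamma\mathcal D\eta=0$ for all compact oriented $d$-dimensional submanifolds $\Gamma$ and all $\eta$ vanishing near $\partial\Gamma$.
\item[(ii)] $\dd\mathcal D\eta=0$ for all $\eta$.
\item[(iii)] There are $\RR^m$-valued $(d-1)$-forms $p^I$ such that $\mathcal D\eta=\dd\sum_{|I|<r}\eta_I\cdot p^I$ for all $\eta$.
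\end{enumerate}
In particular, an operator of order zero with these properties vanishes.
\end{lemma}

\begin{proof}
Stokes' theorem shows that (iii) implies (i) and, when applied to small spheres, that (i) implies (ii). Assume (ii), suppose that $\mathcal D$ has order at most $s$, and let $\sigma(\xi)$ be its symbol of degree $s$, where $\xi=\xi_k\dd t^k$. Then $\xi\wedge\sigma=0$. The operator $\mathcal K\sigma=\sum_k\partial_{t^k}\lrcorner\,\partial\sigma/\partial\xi_k$ satisfies the Koszul identity
\[
\mathcal K(\xi\wedge\sigma)+\xi\wedge\mathcal K\sigma=(s+n-d)\,\sigma .
\]
Hence $\sigma=\xi\wedge\tau$ with $\tau=\mathcal K\sigma/(s+n-d)$. If $s=0$, this says that $\mathcal D=0$. Otherwise $\mathcal D-\dd\circ\tau(\partial)$ satisfies (ii) and has order at most $s-1$, and (iii) follows by induction.
\end{proof}

For $\mathcal D=L'_q$, each stage of this induction differentiates the coefficients once. So there are expressions $\mathsf p^I$ on $J^{2r-1}$, depending only on $L$, such that $p^I=\mathsf p^I(j^{2r-1}q)$ satisfies (iii) for every critical field. When $d=1$ the $p^I$ are unique. Indeed, if $\sum\eta_I\cdot p^I$ is locally constant for all compactly supported $\eta$, then it is zero for all such $\eta$.

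\subsection{Phase-space forms and equivalence}

Let $\Theta$ be a $d$-form on $M\times\RR^n$, and let $\Theta[x]$ be its pull-back to the graph of an $M$-valued field $x$. The univariational principle asks that every $d$-dimensional submanifold $\Gamma$ of the graph be critical for $\int_\Gamma\Theta$ under all deformations in $M\times\RR^n$ that are trivial near $\partial\Gamma$. The variation along a vector field $Y$ is $\int_\Gamma Y\lrcorner\,\dd\Theta$. Split $Y$ into a part tangent to $M$ and a part tangent to the graph. The first gives criticality of $x$ and the second gives $\dd\Theta[x]=0$. So the principle selects exactly the solutions of $\Theta$, viewed as a first-order Lagrangian form for $x$.

A \emph{phase-space one-form} is $\Theta=\theta-H_k\dd t^k$, where $\dd\theta$ is a symplectic form on $M$ and the $H_k$ are functions on $M$. Write $X_h$ for the Hamiltonian vector field of $h$, so that $X_h=\partial_ph\cdot\partial_q-\partial_qh\cdot\partial_p$ when $\theta=p\cdot\dd q$. Put $X_k=X_{H_k}$ and $X^I=X_1^{I_1}\cdots X_n^{I_n}$. By \cite[Section 2.2]{CH}, the solutions are given by
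\begin{equation}\label{hamilton}
\partial_kx=X_k(x),\qquad \{H_j,H_k\}(x)=0 .
\end{equation}
The brackets need only vanish along $x$. There is a solution through every point of $M$ precisely when the Hamiltonians commute.

We say that a one-form $L$ on $Q$ and a phase-space one-form $\Theta$ are \emph{equivalent} if there are maps $\Phi:J^s\to M$ and $\pi:M\to Q$, with $\pi(\Phi(j^sq))=q$, such that
\begin{enumerate}
\item[(E1)] $L[q]=\Theta[\Phi(j^sq)]$ for every field $q$;
\item[(E2)] on every open subset of $\RR^n$, the map $q\mapsto\Phi(j^sq)$ is a bijection from the solutions of $L$ to the solutions of $\Theta$.
\end{enumerate}
Under (E1), the closure relations for $q$ and for $\Phi(j^sq)$ are the same equation.

We shall pass through an intermediate form, which is degenerate. Given a $d$-form $L$ of order $r$, regard the $q_I$ with $|I|\leq r$ and $(d-1)$-forms $p^I$ with $|I|<r$ as independent fields. Set
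\begin{equation}\label{extended}
\Theta_L=L+\sum_{|I|<r}(\dd q_I-q_{I+k}\dd t^k)\wedge p^I ,
\end{equation}
with the scalar product understood. Up to an exact term, the first variation of $\Theta_L$ has order zero. By Lemma \ref{lem:critical} the critical fields are therefore given by
\begin{equation}\label{extendedEL}
\partial_kq_I=q_{I+k}\quad(|I|<r),\qquad \frac{\partial L}{\partial q_I}=\dd p^I+\dd t^k\wedge p^{I-k}\quad(|I|\leq r),
\end{equation}
where undefined $p^I$ are zero. The first equations say that $q_I=\partial^Iq$, so that $\Theta_L$ evaluates to $L[q]$. The second are property (iii) for $L'_q$, written coefficient by coefficient. Thus the solutions of $\Theta_L$ are the solutions of $L$ together with a choice of $p^I$ as in (iii).

\section{Conditions for equivalence}\label{sec:equivalence}

\subsection{From position space to phase space}

A one-form $L=L_k\dd t^k$ is of \emph{finite type} if, for some $r$, there are maps $f_{I,k}:J^r\to\RR^m$ such that every solution satisfies
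\begin{equation}\label{finitetype}
q_{I+k}=f_{I,k}(j^rq),\qquad |I|=r,\quad k=1,\dots,n .
\end{equation}
This is the sense in which we take $L$ to describe a finite-dimensional system. Further constraints are allowed, and the jets of solutions may form a singular set. By differentiation, the condition holds for all larger $r$ as well.

\begin{theorem}\label{thm:forward}
A Lagrangian one-form of any order is equivalent to a phase-space one-form if and only if it is of finite type. The phase space can then be taken to be a cotangent bundle with its canonical one-form.
\end{theorem}

\begin{proof}
If $L$ is equivalent to $\Theta$, then \eqref{hamilton} gives $q_I=(X^I\pi)(\Phi(j^sq))$ for every solution and every $I$. So $L$ is of finite type.

Conversely, choose $r$ at least equal to the order of $L$ such that \eqref{finitetype} holds, and put $f_{I,k}=q_{I+k}$ for $|I|<r$. Introduce a variable $y_I\in\RR^m$ for each $I$ with $|I|=r$. Let $M$ be the cotangent bundle of the space with coordinates $(q_I)_{|I|\leq r}$ and $(y_I)_{|I|=r}$, and call the conjugate momenta $p^I$ and $w^I$. Define
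\begin{equation}
H_k=\sum_{|I|\leq r}p^I\cdot f_{I,k}-L_k+G_k,\qquad G_1=\tfrac12|y|^2,\qquad G_2=\tfrac12|w|^2+\sum_{|I|=r}y_I\cdot p^I,
\end{equation}
with $G_k=0$ for $k>2$. Among Hamilton's equations are
\[
\partial_1y_I=0,\qquad\partial_1w^I=-y_I,\qquad\partial_2y_I=w^I,\qquad\partial_2w^I=-p^I\qquad(|I|=r).
\]
They give $y_I=-\partial_1\partial_2y_I=0$, then $w^I=0$, and then $p^I=0$ for $|I|=r$. With these values, Hamilton's equations reduce to
\[
\partial_kq_I=f_{I,k},\qquad\partial_kp^I=\frac{\partial L_k}{\partial q_I}-p^{I-k}\qquad(|I|\leq r).
\]
This is \eqref{extendedEL} together with \eqref{finitetype}.

Define $\Phi:J^{2r-1}\to M$ by keeping the $q_I$, setting $p^I=\mathsf p^I$ for $|I|<r$, and setting the other coordinates to zero. Then (E1) holds identically. The $p^I$ in \eqref{extendedEL} are unique, so the fields obeying Hamilton's equations are exactly the $\Phi(j^{2r-1}q)$ with $q$ critical and subject to \eqref{finitetype}. Once closure is imposed, $q$ is a solution of $L$ and \eqref{finitetype} is automatic. This proves (E2).
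\end{proof}

\subsection{From phase space to position space}

Now let $\Theta=p\cdot\dd q-H_k\dd t^k$ on $T^*Q$, with $\pi$ the usual projection. A substitution of order $r\geq1$ is a map $P:J^r\to\RR^m$. It produces the one-form $L^P$ with coefficients
\begin{equation}\label{LP}
L^P_k=P\cdot q_k-H_k(q,P).
\end{equation}
We say that $H=(H_1,\dots,H_n)$ \emph{has a position-space one-form of order $r$} if $\Phi=(q,P)$ is an equivalence for some such $P$. Property (E1) is automatic. The difficulty is that a substitution restricts the available variations, so $L^P$ may have unwanted solutions. We put
\[
e^P_k=q_k-\partial_pH_k(q,P).
\]

\begin{theorem}\label{thm:inverse}
The Hamiltonians $H$ have a position-space one-form of order $r$ if and only if there is a map $P_0:J^r\to\RR^m$ such that $p=P_0(j^rq)$ for every solution $(q,p)$ of $\Theta$. More precisely, there is an integer $K$, depending only on $m,n,r$, such that
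\begin{equation}\label{Pformula}
P=P_0+\chi R,\qquad\chi=\sum_k\big|e_k^{P_0}\big|^2,
\end{equation}
gives an equivalence for almost every polynomial map $R:J^r\to\RR^m$ of degree at most $K+1$.
\end{theorem}

In particular, $L^P$ is polynomial or real analytic whenever $H$ and $P_0$ are. We use the following elementary form of transversality.

\begin{lemma}\label{lem:null}
Let $\mathcal A$ be a manifold, $\mathcal E$ a finite-dimensional vector space, and $\Psi$ a vector-valued map on an open subset of $\mathcal A\times\mathcal E$. If $\dd\Psi$ has rank greater than $\dim\mathcal A$ everywhere, then $\Psi^{-1}(0)$ projects to a null set in $\mathcal E$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $\Psi^{-1}(0)$ is covered by countably many submanifolds of dimension less than $\dim\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Necessity is part of (E2). For sufficiency take $P$ as in \eqref{Pformula}, and write $e_k=e_k^P$.

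\textbf{Step (1)}: We reduce the problem to showing that $e=0$ on critical fields. Along a field put $g_k=\partial_kP+\partial_qH_k(q,P)$. The first variation of \eqref{LP} is
\begin{equation}\label{variation}
\dd(P\cdot\eta)+\Big(e_k\cdot\sum_I\frac{\partial P}{\partial q_I}\eta_I-g_k\cdot\eta\Big)\dd t^k .
\end{equation}
If $e=0$ along $q$, Lemma \ref{lem:critical} shows that $q$ is critical exactly when $g=0$. Suppose that $e=0$ on all critical fields. Then $q$ solves $L^P$ if and only if $(q,P(j^rq))$ solves $\Theta$. Every solution $(q,p)$ of $\Theta$ has this form, since along it $P_0=p$, so $\chi=0$ and $P=p$. Hence (E2) holds.

\textbf{Step (2)}: We find equations obeyed by a critical field where $e\neq0$. The symbol of degree $r+1$ of the exterior derivative of \eqref{variation} must vanish, so
\begin{equation}\label{symbol}
(\xi_je_k-\xi_ke_j)^{T}\sigma(\xi)=0\quad\text{for all }j,k,\xi,\qquad\sigma(\xi)=\sum_{|I|=r}\xi^I\frac{\partial P}{\partial q_I}.
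\end{equation}
Let $Y$ be the span of the coordinate directions of order $r$ in $J^r$. Its dimension is $N=m\binom{n+r-1}{r}$. Listing the coefficients in \eqref{symbol}, we can write it as $F_P(j^rq)=0$, where
\[
F_P(z)=\mathsf B(z,P(z))\big(\dd P_z|_Y\big)
\]
and $\mathsf B$ is a linear map on $\mathrm{Hom}(Y,\RR^m)$ depending smoothly on its arguments.

Where $e\neq0$, the rank of $\mathsf B$ is at least $N$. To see this, choose $b\in\RR^m$ such that the numbers $u_k=e_k\cdot b$ are not all zero. Take $\sigma=b\,\tau(\xi)$, where $\tau$ is a row of $m$ homogeneous polynomials of degree $r$. These $\sigma$ form a space of dimension $N$. On it the left side of \eqref{symbol} is $(\xi_ju_k-\xi_ku_j)\tau(\xi)$. Since $n\geq2$, this vanishes for all $j,k$ only if $\tau=0$.

\textbf{Step (3)}: We count the jets of fields. Consider any field on an open set. We claim that the image of $j^rq$ contains an immersed germ $z:(\RR^\rho,0)\to J^r$ of one of the following kinds.
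\begin{itemize}
\item[$\rho=0$:] $z$ is the jet of a constant field.
\item[$\rho=1$:] $z(s)=(\kappa^Ic^{(|I|)}(s))_{|I|\leq r}$, with $\kappa\in\RR^n$ and $c$ a curve in $Q$ such that $c'(0)\neq0$.
\item[$\rho=2$:] $z$ is the restriction of $j^rq$ to a plane parallel to two coordinate axes, and its tangent plane at $0$ is not contained in $Y$.
\end{itemize}
Suppose that $j^rq$ has rank at least two somewhere. Then two of its partial derivatives $\partial_aj^rq$ and $\partial_bj^rq$ are independent on an open set. The derivative $q_a$ cannot vanish identically there, and a point with $q_a\neq0$ gives the third kind. If $q$ is locally constant, we have the first kind. In the remaining case some component $u$ of $q$ has $\dd u\neq0$ on a small ball, on which all components of $j^rq$ are functions of $u$. In particular $\partial_ku=\varphi_k(u)$. Equality of mixed derivatives gives $\varphi_k'\varphi_j=\varphi_j'\varphi_k$, so the vector $\varphi$ has a constant direction $\kappa$. Hence $q$ is a function of $\sum_k\kappa_kt^k$, which gives the second kind.

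In the third kind, $z$ is obtained by at most $r$ differentiations along the plane from those $q_I$ which involve no derivative along it. There are $N'=m\binom{n+r-2}{r}$ such components. Thus, for each kind and each choice of axes, the $K$-jet of $z$ is parametrised smoothly by a manifold $\mathcal A$ of dimension
\[
m,\qquad n+m(K+r+1),\qquad N'\binom{K+r+2}{2}
\]
respectively. We include in the definition of $\mathcal A$ the open conditions that $z$ is immersed and that its tangent space meets $Y$ in dimension at most one. Since $m<N$ and $N'<N$, we can fix $K$ so large that in every case
\begin{equation}\label{count}
\dim\mathcal A<N\binom{K+\rho}{\rho}.
\end{equation}

\textbf{Step (4)}: Let $\Psi(z,R)$ be the Taylor polynomial of degree $K$ of $F_P\circ z$ at $0$. We consider it on the open set of pairs with $z\in\mathcal A$ and $e^P(z(0))\neq0$, and show that its rank in $R$ is at least $N\binom{K+\rho}{\rho}$.

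On this set $\chi(z(0))\neq0$, for otherwise $e^P=e^{P_0}=0$ at $z(0)$. So varying $R$ changes the $(K+1)$-jet of $P$ at $z(0)$ arbitrarily. Centre linear coordinates at $z(0)$, and vary this jet by a homogeneous polynomial $T$ of degree $j+1$, where $0\leq j\leq K$. The resulting variation of $F_P(z(s))$ is
\begin{equation}\label{leading}
\mathsf B_0\big(\dd T_{z'(0)s}|_Y\big)+O(|s|^{j+1}),
\end{equation}
where $\mathsf B_0$ is the value of $\mathsf B$ at $z(0)$.

The argument of $\mathsf B_0$ can be any homogeneous polynomial of degree $j$ in $s$ with values in $\mathrm{Hom}(Y,\RR^m)$. Indeed, suppose first that the tangent space of $z$ meets $Y$ trivially. Choose linear coordinates including $s$ along the tangent space and $y_1,\dots,y_N$ along $Y$. Then $T=\sum_iy_ia_i(s)$ has the prescribed derivatives $a_i(s)$ along $Y$. If the intersection is a line, we may arrange that $y_1=s_1$, and we take $T=\int a_1\,\dd s_1+\sum_{i\geq2}y_ia_i(s)$.

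By \eqref{leading}, the derivative of $\Psi$ is block triangular with respect to degree. By Step (2), its $j$th diagonal block has rank at least $N$ times the number of monomials of degree $j$ in $\rho$ variables. Summing over $j$ gives the stated rank.

By \eqref{count} and Lemma \ref{lem:null}, for almost every $R$ none of the finitely many maps $\Psi(\cdot,R)$ has a zero. A critical field with $e\neq0$ on some open set would give a zero, by Steps (2) and (3). So $e=0$ on all critical fields, and Step (1) applies.
\end{proof}

The proof is unchanged if $P_0$ is defined only on an open subset of $J^r$ containing the jets of all solutions, in which case $L^P$ is defined on that subset.

For commuting Hamiltonians, a solution passes through every point. The condition of Theorem \ref{thm:inverse} then says that the map
\begin{equation}\label{velocity}
\V^r:T^*Q\to J^r,\qquad\V^r=(X^Iq)_{|I|\leq r},
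\end{equation}
has a left inverse $(q,P_0)$. A map with a smooth left inverse is a closed embedding. Conversely, smooth functions extend from closed submanifolds. Hence \emph{commuting Hamiltonians have a position-space one-form of order $r$ if and only if $\V^r$ is a closed embedding.}

\subsection{The image of the Legendre transform}

For first-order one-forms we can also control the algebraic equations which define the momenta. Write $(q,v_1,\dots,v_n)$ for the coordinates on $J^1$. Following \cite{Su}, call $L$ \emph{Legendre transformable} if, for each $(q,p)\in T^*Q$, the equations
\begin{equation}\label{corner}
\frac{\partial L_k}{\partial v_j}=p\,\delta^j_k
\end{equation}
have exactly one solution $v=V(q,p)$, and $V$ is smooth. Its Legendre transform is $H_k=p\cdot V_k-L_k(q,V)$. This is the class of one-forms treated in \cite[Section 3.1]{CH}.

\begin{theorem}\label{thm:legendre}
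Functions $H_1,\dots,H_n$ on $T^*Q$ are the Legendre transform of a one-form on $J^1$ if and only if $\V^1=(q,\partial_pH_1,\dots,\partial_pH_n)$ is a closed embedding. If $L$ has transform $H$, then another Legendre transformable one-form has transform $H$ exactly when its coefficients agree with those of $L$ to first order along the image $C$ of $\V^1$.
\end{theorem}

The inverse transforms of \cite{Su,CH} require one fixed linear projection of $\V^1$ to be invertible. In place of this we use the relative $h$-principle for open ample relations \cite[Section 2.4.3]{Gr}, \cite[Theorem 18.4.1]{EM}, in the following special case. An open set $\mathcal R\subset\mathrm{Hom}(\RR^D,\RR^n)$ is \emph{ample} if, in each affine subspace $\{B+u\otimes\xi:u\in\RR^n\}$, every component of the intersection with $\mathcal R$ has the whole subspace as its convex hull. Let $\mathcal R$ be ample, let $U\subset\RR^D$ be open, and let $f_0:U\to\RR^n$ be smooth. Suppose that some continuous map $U\to\mathcal R$ agrees with $\dd f_0$ near a closed subset of $U$. Then there is a smooth $f:U\to\RR^n$, equal to $f_0$ on that subset, with $\dd f\in\mathcal R$ everywhere.

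\begin{proof}[Proof of Theorem \ref{thm:legendre}]
\textbf{Step (1)}: If $L$ has transform $H$, then \eqref{corner} gives $\partial_pH_k=V_k$. So $(q,\partial L_1/\partial v_1)$ is a left inverse of $\V^1$, which is therefore a closed embedding. On $C$, the values and the $v$-derivatives of $L_k$ are determined by $H$. Since $C\to Q$ is a submersion, so is the whole differential of $L_k$. Conversely, if another one-form agrees with $L$ to first order on $C$, then $V$ solves \eqref{corner} for it too and yields the same $H$.

\textbf{Step (2)}: Suppose that $\V^1$ is a closed embedding, and choose any left inverse $(q,P)$. We show that $L^P$ has the required property near $C$. Put $A_j=\partial_p^2H_j(q,P)$, $B^j=\partial P/\partial v_j$ and $\varpi=p-P$. For $L^P$, equation \eqref{corner} reads
\begin{equation}\label{cornerP}
(B^j)^Te_k=\varpi\,\delta^j_k .
\end{equation}
The matrix $G=\sum_jB^jA_j$ is the identity on $C$, because $P\circ\V^1=p$. Multiplying \eqref{cornerP} by $A_j$ and summing over $j$ gives $G^Te_k=A_k\varpi$. Moreover $(q,v-e)=\V^1(q,P(q,v))$, so $P(q,v-e)=P(q,v)$. That is,
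\[
\sum_k\bar B^ke_k=0,\qquad\bar B^k=\int_0^1B^k(q,v-se)\,\dd s .
\]
Where $G$ is invertible we deduce that
\begin{equation}\label{varpi}
\Big(\sum_k\bar B^k(G^T)^{-1}A_k\Big)\varpi=0 .
\end{equation}
The matrix in brackets is also the identity on $C$. So on a neighbourhood of $C$, equation \eqref{cornerP} is equivalent to $\varpi=0$ and $e=0$, that is, to $(q,v)=\V^1(q,p)$.

\textbf{Step (3)}: We remove the solutions of \eqref{corner} far from $C$. Regard $L$ as a map $J^1\to\RR^n$ with Jacobian matrix $DL$. Let $E(DL)\in\RR^\nu$, where $\nu=m(n^2-1)$, consist of the trace-free parts of the $m$ matrices $(\partial L_k/\partial v^\mu_j)_{j,k}$. The linear map $E$ is surjective, and \eqref{corner} holds for some $p$ exactly when $E(DL)=0$.

The set $\mathcal R=\{E\neq0\}$ is ample. Indeed, a matrix of rank one is not scalar when $n\geq2$, so $u\mapsto E(u\otimes\xi)$ is either zero or injective. Each of the intersections to be examined is therefore empty, the whole subspace, or the complement of a point.

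Choose closed tubular neighbourhoods $\mathcal N'\subset\operatorname{int}\mathcal N$ of $C$, inside the neighbourhood found in Step (2). Let $W=J^1\setminus\operatorname{int}\mathcal N$. Every component of $J^1$ meets $C$, so every component of $W$ contains a component of $\partial\mathcal N$. The latter projects onto a component of $C\cong Q\times\RR^m$. Hence $W$ has no compact component.

Now $\dim W=m(n+1)\leq\nu$. So the only obstruction to extending $E(DL^P)$ from $\partial W$ to a map $W\to\RR^\nu\setminus\{0\}$ lies in $H^\nu(W,\partial W;\mathbb Z)$. This group vanishes for dimensional reasons if $n\geq3$, and because $W$ has no compact component if $n=2$. We obtain a continuous nowhere vanishing map $\tilde E$ on $U=J^1\setminus C$, equal to $E(DL^P)$ on $\mathcal N\setminus C$.

If $\iota$ is a linear right inverse of $E$, then $DL^P+\iota(\tilde E-E(DL^P))$ maps $U$ into $\mathcal R$. The $h$-principle gives $L$ on $U$, equal to $L^P$ on $\mathcal N'\setminus C$, with $E(DL)\neq0$. Extend it over $C$ by $L^P$. By Step (2), the result is Legendre transformable with transform $H$.
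\end{proof}

\subsection{Example: Hamiltonians quadratic in the momenta}

Let $H_k=\frac12p\cdot A_k(q)p+b_k(q)\cdot p+U_k(q)$ with $A_k$ symmetric. The criterion of Theorem \ref{thm:legendre} says that, at each $q$, the matrices $A_k(q)$ have no common null vector. A left inverse is then
\[
P=\Big(\sum_jA_j^2\Big)^{-1}\sum_kA_k(v_k-b_k).
\]
Both $G$ and the matrix in \eqref{varpi} are the identity everywhere, so $L^P$ needs no correction.

For instance, take $m=n\geq3$ and any function $W(q^1,\dots,q^{m-1})$. The Hamiltonians
\[
H_k=p_kp_m+\frac{\partial W}{\partial q^k}\quad(k<m),\qquad H_m=\tfrac12p_m^2
\]
form a Liouville integrable system. Every linear combination of them has a Hessian in $p$ of rank at most two, so the constructions of \cite{Su,CH} apply at no point. Nevertheless $P_k=q^m_k$ is a left inverse, again affine in the velocities. It gives the Legendre transformable one-form
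\[
L_k=\sum_{\mu<m}q^m_\mu q^\mu_k-\frac{\partial W}{\partial q^k}\quad(k<m),\qquad L_m=\sum_{\mu<m}q^m_\mu q^\mu_m+\tfrac12(q^m_m)^2 .
\]

\subsection{Degenerate one-forms linear in the velocities}\label{sec:degenerate}

The case left open in \cite[Section 3.4]{CH} is that of $L=\theta-U_k\dd t^k$ on $Q$ with $\dd\theta$ degenerate. By Theorem \ref{thm:forward}, such a one-form is equivalent to a nondegenerate one exactly when it is of finite type. The following two examples, in which $\dd\theta$ has constant rank, show that the statement cannot be strengthened in the ways suggested by \cite{FJ}.

First, for real fields $q,p,z$, let
\[
L=p\,\dd q+p(q-z)\,\dd t^1-\tfrac12z^2\dd t^2 .
\]
Varying $z$ gives both $p=0$ and $z=0$, and the solutions are $q=ce^{-t^1}$. So $L$ is of finite type. If it were equivalent to a phase-space one-form with \emph{commuting} Hamiltonians, then $(X^I\pi)_{|I|\leq s}$ would embed $M$ onto the set of $s$-jets of solutions. That set is a line, whereas $M$ has even dimension. So Hamiltonians which do not commute everywhere are unavoidable in Theorem \ref{thm:forward}.

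Second, for complex fields $q,p,z$ and $\tau=t^1+it^2$, let
\[
L=\operatorname{Re}\big[p\,(\dd q-z\,\dd\tau)\big].
\]
The solutions have $p=0$, $q$ holomorphic in $\tau$ and $z=q'$. So $L$ is not of finite type. This is not due to a local gauge symmetry, since a solution on a connected domain is determined by its germ at one point.

In fact every autonomous system $F(j^rq)=0$ occurs in this way. The solutions of $z\cdot F\,\dd t^1+\frac12|z|^2\dd t^2$ are given by $z=0$ and $F=0$, and \eqref{extended} makes this one-form linear in the velocities.

\section{Position-space one-forms up to canonical transformations}\label{sec:canonical}

\subsection{A first example}

For $H_k=p_k$ on $\RR^{2m}$, the positions $q^k=t^k+\text{const}$ carry no information about the momenta. So there is no position-space one-form of any order. However, the canonical transformation $\tilde q^k=p_k+\frac12(q^k)^2$, $\tilde p_k=-q^k$ gives $H_k=\tilde q^k-\frac12\tilde p_k^2$, to which Theorem \ref{thm:legendre} applies. The intrinsic question is therefore whether \emph{some} global canonical coordinates work.

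\subsection{The general criterion}

In this section the $H_k$ commute on $M=T^*Q$, and a canonical transformation is a symplectic diffeomorphism of $M$. Let $Z$ be the set of \emph{equilibria}, that is, of common zeros of the $X_k$. At $x\in Z$ the linearisations of the $X_k$ are commuting endomorphisms $a_k$ of $T_xM$. We call $H$ \emph{observable at equilibria} if
\begin{enumerate}
\item[(a)] the projection $Z\to Q$ is injective and proper;
\item[(b)] at each $x\in Z$, the space $\ker\dd q$ contains no nonzero subspace invariant under all $a_k$.
\end{enumerate}

\begin{theorem}\label{thm:canonical}
For commuting Hamiltonians on $T^*Q$, the following are equivalent.
\begin{enumerate}
\item[(i)] After some canonical transformation, $H$ has a position-space one-form of some order.
\item[(ii)] After some canonical transformation, $H$ is observable at equilibria.
\end{enumerate}
Order $8mn+1$ then suffices in (i). If $Z$ is finite, both are equivalent to
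\begin{enumerate}
\item[(iii)] At each equilibrium, the common kernel of the Hessians of $H_1,\dots,H_n$, taken in all $2m$ variables, has dimension at most $m$.
\end{enumerate}
\end{theorem}

Thus a position-space one-form exists, in suitable coordinates, for every Liouville integrable system on $\RR^{2m}$, $m\geq2$, whose equilibria are finite in number and nondegenerate. Nothing is assumed about its other singularities, its growth at infinity, or completeness of its flows.

\begin{proof}
For a canonical transformation $\psi$ put $\V^r_\psi=(X^I(q\circ\psi))_{|I|\leq r}$. By the criterion following \eqref{velocity}, statement (i) means that some $\V^r_\psi$ is a proper injective immersion.

\textbf{Step (1)}: We examine $\V^r$ on $Z$. There $\V^r=(q,0,\dots,0)$ and $\dd(X^Iq)=\dd q\circ a^I$. So the kernel of $\dd\V^j$ at $x\in Z$ is $\Lambda_j=\bigcap_{|I|\leq j}\ker(\dd q\circ a^I)$. These spaces decrease, $\dim\Lambda_0=m$, and $\Lambda_j$ is invariant as soon as $\Lambda_{j+1}=\Lambda_j$. Every $\Lambda_j$ contains the largest invariant subspace of $\ker\dd q$, and equals it for $j\geq m$. It follows that (i) implies (ii).

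For the converse we may assume that $H$ itself satisfies (a) and (b). Put $r=8mn+1$. We only use transformations $\psi$ with the same $1$-jet as the identity at each point of $Z$. For these, $\V^r_\psi$ is injective on $Z$ and is an immersion at each point of $Z$.

\textbf{Step (2)}: We construct small perturbations which make two chosen derivatives large. Let $\ell$ be a linear function on $\RR^{2m}$, let $\beta$ have compact support in $M$, and let $s\geq2$ be an integer. Let $\phi_\lambda$ be the time-one flow of the Hamiltonian $\lambda^{-s-1/2}\beta\sin(\lambda\ell)$. In the variable $\lambda x$, its vector field is
\[
\lambda^{3/2-s}\big(\beta\cos(\lambda\ell)X_\ell+O(\lambda^{-1})\big).
\]
This is $O(\lambda^{3/2-s})$ with all derivatives in that variable, and so tends to zero as $\lambda\to\infty$. The flow is therefore the identity plus this vector field, up to an error $O(\lambda^{3-2s})$ with all derivatives. Returning to $x$, we find for every function $u$ and every $j$ that
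\begin{equation}\label{oscillation}
u\circ\phi_\lambda=u+\lambda^{1/2-s}\beta\cos(\lambda\ell)\,X_\ell u+o(\lambda^{j+1/2-s})\quad\text{in }C^j .
\end{equation}
In particular $\phi_\lambda\to\mathrm{id}$ in $C^{s-1}$. Suppose that $\beta=1$ near a compact set on which $X_k\ell$ and $X_\ell u$ do not vanish. On that set, for $j=s$ and $j=s+1$,
\[
X_k^j(u\circ\phi_\lambda)=\lambda^{j+1/2-s}\big((X_k\ell)^j\,(X_\ell u)\cos^{(j)}(\lambda\ell)+o(1)\big).
\]
Since $|\cos|+|\sin|\geq1$, the sum $|X_k^s(u\circ\phi_\lambda)|+|X_k^{s+1}(u\circ\phi_\lambda)|$ tends to infinity uniformly there.

\textbf{Step (3)}: We make $\V^r_\psi$ proper. By (a) there is a positive continuous function $b$ on $Q$ with $|p|<b(q)$ on $Z$. Let $M_0=\{|p|\leq b\}$ and $M_1=\{|p|\geq b\}$. Fix a proper function $\varrho:M\to[0,\infty)$ and a basis of linear functions $\ell_1,\dots,\ell_{2m}$ with $X_{\ell_i}q^1=1$.

The $2mn$ open sets $\{X_k\ell_i\neq0\}$ cover $M_1$. Shrink them to a closed cover of $M_1$. Intersect each closed set with the union of the shells $\{j\leq\varrho\leq j+1\}$ for even $j$, and separately for odd $j$. This gives closed sets $B_1,\dots,B_{4mn}$ covering $M_1$. Each $B_c$ lies in one set $\{X_k\ell_i\neq0\}$, with $k=k(c)$. It is a union of compact pieces which have disjoint neighbourhoods forming a locally finite family in $M\setminus Z$.

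Starting from $\psi=\mathrm{id}$, we modify $\psi$ for $c=1,\dots,4mn$ in turn, so that $u=q^1\circ\psi$ satisfies
\begin{equation}\label{large}
\big|X_{k(c)}^{2c}u\big|+\big|X_{k(c)}^{2c+1}u\big|>\varrho\quad\text{on }B_c .
\end{equation}
Throughout we maintain the conditions that all $X_{\ell_i}u$ are nowhere zero and that $\psi(M_0)\subset\{|p|<b+1\}$. At stage $c$, compose $\psi$ on the right with one map $\phi_\lambda$ from Step (2) for each piece of $B_c$, using $s=2c$ and disjoint supports. The two conditions, and the inequalities \eqref{large} from earlier stages, are open and involve at most $2c-1$ derivatives of $\psi$. So by taking $\lambda$ large on each piece we preserve them and obtain \eqref{large} on $B_c$.

The final $\psi$ is the identity near $Z$. The map $q\circ\psi$ is proper on $M_0$, and \eqref{large} makes $\V^r_\psi$ proper on $M_1$. Hence $\V^r_\psi$ is proper.

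\textbf{Step (4)}: We make $\V^r_\psi$ an injective immersion. We use three standard facts about the strong $C^\infty$ topology \cite[Chapter 2]{Hi}: diffeomorphisms form an open set, proper maps form an open set, and every weakly closed set of maps is a Baire space. Symplectic maps $M\to M$ with the $1$-jet of the identity on $Z$ form a weakly closed set. So the set $\mathcal G$ of those which are diffeomorphisms and have $\V^r_\psi$ proper is a Baire space. It is nonempty by Step (3).

Let $\mathcal A$ be the disjoint union of
\[
\{(x,x'):x\notin Z,\ x'\neq x\}\qquad\text{and}\qquad\{(x,w):x\notin Z,\ 0\neq w\in T_xM\}.
\]
It has dimension $4m$. Define $\Psi_\psi$ on these two parts as $\V^r_\psi(x)-\V^r_\psi(x')$ and $\dd\V^r_\psi(w)$. By Step (1), it is enough to find $\psi\in\mathcal G$ for which $\Psi_\psi$ has no zero. Having no zero on a given compact set $\mathcal A_0\subset\mathcal A$ is an open condition. By Baire's theorem it remains to show that it is dense.

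Fix $\psi\in\mathcal G$ and a point of $\mathcal A_0$, and choose $k$ with $X_k(x)\neq0$. Perturb $\psi$ to $\psi\circ\phi_h$, where $\phi_h$ is the time-one flow of a Hamiltonian $h$ supported near $x$, away from $Z$ and $x'$. To first order, $u=q^1\circ\psi$ changes by $X_hu=-X_uh$, and $X_u(x)\neq0$. So $r+1$ of the components of $\Psi$ change by
\[
-(X_k^jX_uh)(x)\qquad\text{or}\qquad-w(X_k^jX_uh),\qquad j=0,\dots,r .
\]
As functionals of $h$, these have exact order $j+1$ or $j+2$ respectively, because their symbols are products of nonzero linear forms. Hence they are linearly independent.

By compactness there is a finite-dimensional space $\mathcal E$ of Hamiltonians, compactly supported in $M\setminus Z$, such that $(y,h)\mapsto\Psi_{\psi\circ\phi_h}(y)$ has rank at least $r+1>4m$ near $\mathcal A_0\times\{0\}$. Lemma \ref{lem:null} gives arbitrarily small $h\in\mathcal E$ with no zero on $\mathcal A_0$. This proves that (ii) implies (i).

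\textbf{Step (5)}: Let $Z$ be finite. The common kernel of the Hessians is $\bigcap_k\ker a_k$. Under (b) it meets an $m$-dimensional subspace trivially, so (ii) implies (iii).

Assume (iii), and consider the joint eigenspaces of the $a_k$ in the complexification of $T_xM$, for $x\in Z$. The symplectic form satisfies $\omega(a_kv,w)+\omega(v,a_kw)=0$, so those with a nonzero eigenvalue are isotropic. Thus all of them have dimension at most $m$.

Every $m$-dimensional subspace $S$ has a Lagrangian complement. To see this, let $T$ be isotropic of dimension less than $m$, with $T\cap S=T\cap S^\omega=0$. Then $T^\omega+S$ is the whole space while $T+S$ is not, so $T^\omega\not\subset T+S$. Likewise $T^\omega\not\subset T+S^\omega$. A vector of $T^\omega$ outside both subspaces enlarges $T$ and preserves its properties.

Graphs of complex symmetric matrices are dense among complex Lagrangian subspaces. So the symmetric matrices whose graphs meet a given joint eigenspace nontrivially form a proper algebraic subset. Finitely many such subsets cannot contain all real symmetric matrices. We obtain a real Lagrangian subspace $\Lambda_x\subset T_xM$ whose complexification contains no joint eigenvector. As in the eigenvector test of linear control theory, $\Lambda_x$ then contains no nonzero invariant subspace.

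Finally, compose flows of quadratic and linear Hamiltonians, cut off near the points of $Z$. The former can take each $\Lambda_x$ to $\ker\dd q$, and the latter can move the points of $Z$ into distinct fibres. This gives (ii).
\end{proof}

\subsection{Two counterexamples}

Let $m=n\geq2$ and $Q=\RR^m$. The Liouville integrable system
\[
H_k=\big(p_k^2+(q^k)^2\big)^2
\]
has one equilibrium, at which all Hessians vanish. By Theorem \ref{thm:canonical} it has no position-space one-form, of any order, in any canonical coordinates.

Higher derivatives cannot be avoided in Theorem \ref{thm:canonical}. Put $h_\mu=p_\mu^3-3p_\mu+(q^\mu)^3-3q^\mu$ and consider the Liouville integrable system
\[
H_1=h_1+\dots+h_m,\qquad H_k=(h_k-h_1)^3\quad(k\geq2).
\]
It has finitely many equilibria, and the Hessian of $H_1$ is invertible at each. So it has a position-space one-form in suitable canonical coordinates.

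Now consider the segment on which all $2m$ coordinates equal $s\in[-1,1]$. It joins a nondegenerate local maximum of $H_1$ to a nondegenerate local minimum. In any canonical coordinates, $\partial_p^2H_1$ is therefore singular at some point of the segment. The $2$-jets of $H_2,\dots,H_m$ vanish along the segment, so $\V^1$ is not an immersion at that point. Hence the momenta are not a smooth function of positions and velocities. This rules out every first-order one-form, since for such a form $p=\partial L_1/\partial q_1$ on solutions.

\section{Phase-space forms for field theories}\label{sec:fields}

Let $2\leq d<n$. By a \emph{phase-space $d$-form} we mean
\begin{equation}\label{DW}
\Theta=\sum_a\dd u^a\wedge\varpi_a-H(u,\varpi).
\end{equation}
Here the $u^a$ are scalar fields, their momenta $\varpi_a$ are $(d-1)$-forms on multi-time, and $H$ is a $d$-form in the $\dd t^k$ whose coefficients depend on $u$ and $\varpi$ but not on their derivatives. The same formula gives the one-forms of \cite{CH} when $d=1$, and the De Donder--Weyl action when $d=n$. Hamiltonian multiforms for particular hierarchies were studied in \cite{CS}. In contrast with Theorem \ref{thm:forward}, no finiteness condition is needed, at the price that the momenta are no longer unique.

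\begin{theorem}\label{thm:fields}
For every Lagrangian $d$-form $L$ with $2\leq d<n$, there are a phase-space $d$-form $\Theta$, having $q$ among its fields, and a substitution $\Phi$ satisfying (E1), such that $\Phi$ takes solutions of $L$ to solutions of $\Theta$, and the $q$-component of every solution of $\Theta$ solves $L$.
\end{theorem}

\begin{proof}
The form \eqref{extended} fails to be of type \eqref{DW} only because of the variables $q_I$ with $|I|=r$. We turn these into momenta. For each such $I$, choose $j$ with $I_j>0$ and a product $\beta_I$ of $d-2$ distinct differentials $\dd t^k$ with $k\neq j$. Introduce an $\RR^m$-valued field $y_I$ with momentum $\zeta^I$. Identify $q_I$ with the coefficient of $\dd t^j\wedge\beta_I$ in $\zeta^I$, and set
\[
\Theta=\Theta_L+\sum_{|I|=r}\dd y_I\wedge\zeta^I .
\]
Varying the other coefficients of $\zeta^I$ gives $\dd y_I\wedge\gamma=0$ for all but one of the basic $(d-1)$-forms $\gamma$. For each $i$, there are $\binom{n-1}{d-1}\geq2$ basic forms not containing $\dd t^i$. Hence $\dd y_I=0$. The remaining equations are then $\dd\zeta^I=0$ and \eqref{extendedEL}, and $\Theta$ evaluates to $L[q]$. So $q$ solves $L$.

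Conversely, define $\Phi$ by $q_I=\partial^Iq$ and $p^I=\mathsf p^I$ for $|I|<r$, and by $y_I=0$ and $\zeta^I=\dd(\partial^{I-j}q)\wedge\beta_I$ for $|I|=r$. The form $\zeta^I$ is closed, and its distinguished coefficient is $\partial^Iq$. Thus (E1) holds, and solutions of $L$ are taken to solutions of $\Theta$.
\end{proof}

\section{Conclusion and open questions}\label{sec:conclusion}

With at least two times, the evident necessary conditions for passing between position space and phase space are sufficient in both directions. The reason is that the multi-time equations are overdetermined. This lets two Hamiltonians impose a constraint in Theorem \ref{thm:forward}, and it lets us remove unwanted solutions in Theorems \ref{thm:inverse} and \ref{thm:legendre}.

The conditions are sharp, but the sizes of the constructions are not. We have not minimised the dimension of the phase space in Theorem \ref{thm:forward}. The order $8mn+1$ in Theorem \ref{thm:canonical} cannot be lowered to one, and we do not know the best value. We have also kept to autonomous forms on open subsets of $\RR^m$, and have not treated the nonabelian multi-times of \cite{CNSV,CH}.

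\begin{thebibliography}{99}

\bibitem{Ae} D.~Aeyels, Generic observability of differentiable systems, \emph{SIAM J. Control Optim.} \textbf{19} (1981), 595--603.

\bibitem{CDS} V.~Caudrelier, M.~Dell'Atti, A.~A.~Singh, Lagrangian multiforms on coadjoint orbits for finite-dimensional integrable systems, arXiv:2307.07339.

\bibitem{CH} V.~Caudrelier, D.~Harland, On the geometry of Lagrangian one-forms, arXiv:2412.14700.

\bibitem{CHSV} V.~Caudrelier, D.~Harland, A.~A.~Singh, B.~Vicedo, The 3d mixed BF Lagrangian 1-form: a variational formulation of Hitchin's integrable system, arXiv:2509.05127.

\bibitem{CNSV} V.~Caudrelier, F.~Nijhoff, D.~Sleigh, M.~Vermeeren, Lagrangian multiforms on Lie groups and non-commuting flows, arXiv:2204.09663.

\bibitem{CS} V.~Caudrelier, M.~Stoppato, Hamiltonian multiform description of an integrable hierarchy, arXiv:2004.01164.

\bibitem{EM} Y.~Eliashberg, N.~Mishachev, \emph{Introduction to the $h$-Principle}, Graduate Studies in Mathematics 48, American Mathematical Society, 2002.

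\bibitem{FJ} L.~Faddeev, R.~Jackiw, Hamiltonian reduction of unconstrained and constrained systems, \emph{Phys. Rev. Lett.} \textbf{60} (1988), 1692--1694.

\bibitem{GK} J.-P.~Gauthier, I.~Kupka, Observability for systems with more outputs than inputs and asymptotic observers, \emph{Math. Z.} \textbf{223} (1996), 47--78.

\bibitem{Gr} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Hi} M.~W.~Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{LN} S.~Lobb, F.~Nijhoff, Lagrangian multiforms and multidimensional consistency, \emph{J. Phys. A} \textbf{42} (2009), 454013.

\bibitem{PS} M.~Petrera, Yu.~B.~Suris, Variational symmetries and pluri-Lagrangian systems in classical mechanics, arXiv:1710.01526.

\bibitem{SR} R.~Skinner, R.~Rusk, Generalized Hamiltonian dynamics. I. Formulation on $T^*Q\oplus TQ$, \emph{J. Math. Phys.} \textbf{24} (1983), 2589--2594.

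\bibitem{SNC} D.~G.~Sleigh, F.~W.~Nijhoff, V.~Caudrelier, Variational symmetries and Lagrangian multiforms, arXiv:1906.05084.

\bibitem{Su} Yu.~B.~Suris, Variational formulation of commuting Hamiltonian flows: multi-time Lagrangian 1-forms, \emph{J. Geom. Mech.} \textbf{5} (2013), 365--379, arXiv:1212.3314.

\bibitem{SuV} Yu.~B.~Suris, M.~Vermeeren, On the Lagrangian structure of integrable hierarchies, arXiv:1510.03724.

\bibitem{Ta} F.~Takens, Detecting strange attractors in turbulence, in \emph{Dynamical Systems and Turbulence, Warwick 1980}, Lecture Notes in Mathematics 898, Springer, 1981, 366--381.

\bibitem{VV} P.~Vergallo, M.~Vermeeren, Duality of Hamiltonian and Lagrangian formulations for integrable systems, arXiv:2604.19655.

\bibitem{Ve} M.~Vermeeren, Hamiltonian structures for integrable hierarchies of Lagrangian PDEs, arXiv:2003.05399.

\end{thebibliography}

\end{document}
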